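\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Parametric level statistics in random matrix theory:\\ Exact solution for an arbitrary perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All joint correlation functions of the levels of $H_0$ and $H_0+V$ are found exactly, at finite size $N$, when $H_0$ belongs to a unitary invariant ensemble with arbitrary confinement and $V$ is an arbitrary Hermitian matrix. The ensemble enters only through its weight and its scalar two--point kernel. The density--density correlator is an explicit integral transform of this kernel, and is linear in a second kernel if $V$ is drawn from a second non--Gaussian ensemble. We then prove a connection relation in the thermodynamic limit: under a tail condition, convergence of the kernel on one interval implies convergence of the two spectra to an explicit determinantal process. This applies to the bulk, to a spectral singularity at the origin, and to soft confinement.
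\end{abstract}
\maketitle

Non--Gaussian unitary invariant ensembles are solvable because all their level correlations reduce to one function, the scalar two--point kernel \cite{Mehta}. Parametric statistics compare the spectrum of a Hamiltonian before and after a perturbation, and one would like to reduce them to the same function. In mesoscopic physics the perturbation is a gate voltage or a displaced impurity \cite{SA,AM}, so it is a given matrix, often of low rank, with no reason to be Gaussian. The problem has been approached in two ways.

(i) One may take a random perturbation of a special kind. For a perturbation from the Gaussian Unitary Ensemble (GUE), Kanzieper \cite{K} used the Eynard--Mehta theorem \cite{EM} to express the density--density correlator through the unperturbed kernel, at any $N$ and for any confinement. Transformation formulas for the kernel of the perturbed spectrum are now known for GUE perturbations \cite{CKW} and for P\'olya ensembles, which are the invariant ensembles with independent diagonal entries \cite{Polya}. Hard--edge limits of these kernels were obtained in Refs.~\cite{CDCZ}. In all these models the levels remain free fermions.

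(ii) One may fix the perturbation. Aleiner and Matveev \cite{AM} treated rank one. The closest work to ours is that of Smolyarenko, Marchetti and Simons \cite{SS}, who wrote the joint density of the two spectra for any $V$ as an average over its eigenvectors. They observed that correlations between the diagonal entries of $V$ act as an interaction between the fermions, and they evaluated the average exactly for ranks one and two. To obtain correlation functions, they replaced the diagonal entries by independent variables. This gave a determinantal formula in the bulk for $N\to\infty$, at a physical level of rigour. For a single spectrum, Ahn \cite{Ahn} found exact contour integrals for the exponential moments of sums of invariant matrices.

In this Letter we solve the interacting problem. The key observation is that the levels which are not observed feel the perturbation only through one of its principal minors, and that their effect can be transferred exactly to the observed levels. The results go beyond Refs.~\cite{K,SS} in three respects. (i) They are exact at finite $N$ for {\it every} perturbation and for correlation functions of {\it every} order. (ii) They allow both matrices to be non--Gaussian. (iii) The thermodynamic limit is proved, and it is not confined to the bulk.

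We first fix the notation and state the results. Let $w=e^{-v}\geq0$ be a weight on the real line, with finite moments and not almost everywhere zero. Let $H_0$ be an $N\times N$ Hermitian matrix with density proportional to $\det w(H_0)$. Its levels $a_1,\dots,a_N$ have density ${\cal Z}^{-1}\Delta(a)^2\prod_jw(a_j)$, where $\Delta$ is the Vandermonde determinant. We write the kernel without weight factors,
\[
K_N(x,y)=\sum_{j=0}^{N-1}P_j(x)P_j(y),
\]
where the polynomials $P_j$ are orthonormal with respect to $w$. Let $V$ be a fixed Hermitian matrix, and let $c_1,\dots,c_N$ be the levels of $H_0+V$. For bounded continuous test functions and $m\leq N$, put
\begin{equation}
R_{n,m}[f;g]=\Big\langle\sum_{I}\prod_{k=1}^nf_k(a_{i_k})\sum_J\prod_{l=1}^mg_l(c_{j_l})\Big\rangle .
\end{equation}
Here $I=(i_1,\dots,i_n)$ and $J=(j_1,\dots,j_m)$ each run over tuples of distinct indices.

The ensemble will enter through the $(n+m)\times(n+m)$ determinant
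\begin{equation}
D_N(x,t,z)=\det\begin{pmatrix}K_N(x_i,x_j)w(x_j)&\;K_N(x_i,t_l)w(t_l)-\delta(x_i-t_l)\\ K_N(z_k,x_j)w(x_j)&K_N(z_k,t_l)w(t_l)\end{pmatrix},
\label{D}
\end{equation}
with $i,j\leq n$ and $k,l\leq m$. It is a polynomial in $z$.

To describe the perturbation, let $W=UVU^\dagger$ with $U$ Haar distributed on ${\rm U}(N)$. Put $\xi_l=W_{ll}$ for $l\leq m$, and let $W'$ be $W$ with its first $m$ rows and columns deleted. For a partition $\lambda$ we denote by $|\lambda|$ its size, by $\ell(\lambda)$ its length, by $\lambda'$ its transpose and by $s_\lambda$ its Schur function \cite{Mac}. We set $(\nu)_\lambda=\prod_{(i,j)\in\lambda}(\nu+j-i)$, and write $(i|j)$ for the hook $(i+1,1^j)$. For $u,y\in\mathbb C^m$ define
\begin{equation}
T_{W'}(u)=\sum_{\ell(\lambda)\leq N-m,\ \lambda_1\leq m}\frac{(-1)^{|\lambda|}s_\lambda(W')}{(N-m)_\lambda}\,s_{\lambda'}(u),
\label{T}
\end{equation}
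\begin{equation}
\Omega_V(y,u)=\frac{\det[h(y_k,u_l)]}{\det[(y_k-u_l)^{-1}]},\qquad
h(y,u)=\frac1{y-u}+\sum_{i=0}^\infty\sum_{j=0}^{N-1}\frac{(N-j-1)!}{(N+i)!}\,s_{(i|j)}(V)\,y^i(-u)^j .
\label{Om}
\end{equation}
The singularities of $\Omega_V$ are removable, so it is an entire function.

\medskip\noindent
{\bf Theorem 1.} {\it For every $N$, $w$, $V$, $n$ and $m\leq N$,
\begin{equation}
R_{n,m}[f;g]=\Big\langle\int d^nx\,d^mt\prod_kf_k(x_k)\prod_lg_l(t_l+\xi_l)\,\big[T_{W'}(\partial_z)D_N(x,t,z)\big]_{z=t+\xi}\Big\rangle_U .
\label{main}
\end{equation}
In the Fourier representation, $g_l(E)=e^{i\omega_lE}$ with real $\omega_l$, the average over $U$ is explicit:
\begin{equation}
R_{n,m}[f;g]=\int d^nx\,d^mt\prod_kf_k(x_k)\,e^{i\omega\cdot t}\,\big[\Omega_V(i\omega+\partial_z,\partial_z)D_N(x,t,z)\big]_{z=t}.
\label{main2}
\end{equation}}

Since $D_N$ is a polynomial in $z$, both differential operators act as finite sums. A random $V$ independent of $H_0$ is treated by averaging these formulas.

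The case $n=m=1$ can be written directly in the energy representation. For $N\geq2$, the connected density--density correlator $R^{(c)}_N=R_{1,1}-R_{1,0}R_{0,1}$ equals
\begin{equation}
R_N^{(c)}(E,E')=\frac{w(E)}{(N-1)!}\int dt\,\big[\delta(t-E)-K_N(E,t)w(t)\big]\sum_{q=0}^{N-1}\partial_{E'}^qK_N(E',E)\;\partial_z^{N-1-q}\Gamma(E'-t,z)\big|_{z=0},
\label{two}
\end{equation}
where
\begin{equation}
\Gamma(\xi,z)\equiv\big\langle\delta(\xi-W_{11})\det(z-W')\big\rangle=-(\partial_\xi+\partial_z)\int_\xi^\infty ds\,(s-\xi)^{N-1}L(z,s).
\label{Gam}
\end{equation}
The sum over $q$ is a finite free convolution \cite{MSS}. If $V$ has distinct eigenvalues $b_k$, then
\[
L(z,s)=\sum_k\delta(s-b_k)\,\ell_k(z),\qquad \ell_k(z)=\prod_{l\neq k}\frac{z-b_l}{b_k-b_l},
\]
and equal eigenvalues are reached by continuity. If instead $V$ is drawn from a second invariant ensemble, with weight $\tilde w$ and kernel $\tilde K_N$, then
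\begin{equation}
L(z,s)=\tilde K_N(z,s)\,\tilde w(s).
\label{second}
\end{equation}
Equations (\ref{two})--(\ref{second}) thus connect the parametric statistics of two non--Gaussian ensembles to their two scalar kernels.

For $V=\phi H_1$, with $H_1$ of density proportional to $\exp\{-\Tr H_1^2\}$, the entry $W_{11}$ is Gaussian and independent of $W'$. Moreover, $\langle\det(z-W')\rangle=\pi^{-1/2}\int d\sigma\,e^{-\sigma^2}(z+i\phi\sigma)^{N-1}$. The sum over $q$ then becomes the Taylor series of $K_N(E'+i\phi\sigma,E)$, and Eq.~(\ref{two}) reduces to the main formula, Eq.~(4), of Ref.~\cite{K}.

For the thermodynamic limit, choose the origin and the unit of energy so that the window of interest is of order one. In these units, let $w_N$ be the weight, normalized in any convenient way, let $K_N$ be its kernel, and put $B_N=V/N$. We assume the following.
\begin{enumerate}
\item[(A)] The measures $w_N(t)dt$ converge vaguely to $w_\infty(t)dt$.
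\item[(B)] For some open interval ${\cal I}$, $K_N\to K$ uniformly on ${\cal I}\times{\cal I}$, where $K\not\equiv0$ is an entire function of exponential type on $\mathbb C^2$.
\item[(C)] There are real $\theta_\pm$ and $C,\epsilon>0$ such that, for all $t$ and $N$,
\[
\int_t^{t+1}w_N\leq C\big(e^{-2\theta_-t}+e^{-2\theta_+t}\big),
\]
and $\theta_\pm\gamma\leq1-\epsilon$ for every eigenvalue $\gamma$ of $B_N$.
\item[(D)] $\Tr B_N^k\to\tau_k$ for every $k\geq1$.
\end{enumerate}
Condition (D) holds along a subsequence whenever $\Tr B_N$ and $\Tr B_N^2$ are bounded. It is the mode of convergence studied by Olshanski and Vershik \cite{OV}. If $\gamma_j$ are the limits of the extreme positive and negative eigenvalues of $B_N$, then $\tau_2=\sigma^2+\sum\gamma_j^2$ with $\sigma\geq0$, and $\tau_k=\sum\gamma_j^k$ for $k\geq3$. Hence
\begin{equation}
\Phi(u)\equiv\exp\sum_{k\geq1}\frac{\tau_ku^k}k=e^{\tau_1u+\sigma^2u^2/2}\prod_j\frac{e^{-\gamma_ju}}{1-\gamma_ju}=\int d\xi\,\Lambda(\xi)e^{u\xi}
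\end{equation}
for small $u$. Here $\Lambda$ is the law of a Gaussian variable plus a sum of independent centred exponential variables; it may be a delta function. Note that $1/\Phi$ is entire.

\medskip\noindent
{\bf Theorem 2.} {\it Assume (A)--(D), and put $K^\Phi(z,x)=\Phi(\partial_z)^{-1}K(z,x)$. For continuous test functions of compact support, every $R_{n,m}[f;g]$ converges to the integral of $\prod f_k(x_k)\prod g_l(y_l)$ against
\begin{equation}
\det\begin{pmatrix}K(x_i,x_j)w_\infty(x_j)&\;\int dt\,\Lambda(y_l-t)\big[K(x_i,t)w_\infty(t)-\delta(x_i-t)\big]\\[3pt] K^\Phi(y_k,x_j)w_\infty(x_j)&\int dt\,\Lambda(y_l-t)K^\Phi(y_k,t)w_\infty(t)\end{pmatrix}.
\label{lim}
\end{equation}
The two spectra converge jointly in law.}

\medskip
The interaction between the fermions therefore disappears in the limit, and $V$ survives only through $\Phi$. By conditioning on $V$, convergence in law extends to a random $V$ for which the assumptions on $B_N$ hold in probability. We give three applications.

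{\it Soft confinement.} Let $w$ be independent of $N$, with $\int dE\,|v(E)|/(1+E^2)<\infty$. Examples are $v=|E|^a$ with $0<a<1$ and the log--squared potential of Ref.~\cite{MCIN}. By Krein's criterion the moment problem is indeterminate. Then $K_N$ converges locally uniformly to $K=\sum_{j\geq0}P_j(x)P_j(y)$, which has zero exponential type by a theorem of M.~Riesz \cite{Akh}. Condition (C) holds with $\theta_\pm=0$. Equation (\ref{lim}) thus gives all parametric correlations for every perturbation obeying (D).

{\it Strong confinement, bulk.} Let the weight be $e^{-Nv}$, with $v$ real analytic and regular in the sense of Ref.~\cite{DKMVZ}. Let the equilibrium density at $E_0$ be $\rho>0$, and put $E=E_0+t/N\rho$. Then $B_N=\rho V$ in the original units. The sine law \cite{DKMVZ} gives (A) and (B) with
\[
w_\infty(t)=e^{-2\kappa t},\qquad K(x,y)=e^{\kappa(x+y)}\frac{\sin\pi(x-y)}{\pi(x-y)},\qquad \kappa=\frac{v'(E_0)}{2\rho}.
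\]
For convex $v$ we may take $\theta_\pm=\kappa$, and (C) asks that $v'(E_0)b\leq2(1-\epsilon)$ for all eigenvalues $b$ of $V$. For general $v$, (C) holds when $\|V\|$ is small enough, and it is no restriction at a global minimum of $v$. Writing the sine kernel as a Fourier integral, we obtain
\begin{equation}
R^{(c)}(x,y)=\frac1{4\pi^2}\int_{|k|>\pi}dk\int_{-\pi}^\pi dq\;e^{i(k-q)(x-y)}\,\frac{\Phi(\kappa+ik)}{\Phi(\kappa+iq)} .
\end{equation}
In this range Theorem 2 proves the bulk prediction of Ref.~\cite{SS}, whose reactance eigenvalues appear here as $\gamma_j/(1-\kappa\gamma_j)$. If $\|V\|\to0$, one gets the Simons--Altshuler law \cite{SA} with the levels displaced by $\tau_1+\kappa\sigma^2$. The drift $\kappa\sigma^2$ shows that the bulk value $F_X=1$ used in Ref.~\cite{K} requires $\kappa=0$.

{\it Strong confinement, origin.} Multiply the last weight by $|E|^{2\alpha}$, $\alpha>-1/2$, and take $E_0=0$. The Bessel law \cite{KV} gives (A) and (B) with $w_\infty(t)=|t|^{2\alpha}e^{-2\kappa t}$ and the entire kernel
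\[
K(x,y)=\frac\pi2e^{\kappa(x+y)}(xy)^{1/2-\alpha}\,\frac{J_{\alpha+1/2}(\pi x)J_{\alpha-1/2}(\pi y)-J_{\alpha-1/2}(\pi x)J_{\alpha+1/2}(\pi y)}{x-y}.
\]
The power $|t|^{2\alpha}$ costs only an arbitrarily small change in $\theta_\pm$. In particular, if $v$ is smallest at the origin, Eq.~(\ref{lim}) holds for every perturbation obeying (D).

\medskip
We now give the proofs. Steps 1--5 establish the finite--$N$ formulas, and Steps 6--9 prove Theorem 2.

{\it Step 1. Reduction to the diagonal.} By invariance we may replace the pair $H_0$, $H_0+V$ by $A$, $A+W$, where $A={\rm diag}(a)$ is independent of $U$. For a $\nu\times\nu$ Hermitian matrix $X$ with eigenvalues $x$, the Harish-Chandra--Itzykson--Zuber integral and its character expansion \cite{HCIZ} read
\begin{equation}
\psi_X(y)\equiv\int dU\,e^{\sum_jy_j(UXU^\dagger)_{jj}}=C_\nu\frac{\det[e^{y_ix_j}]}{\Delta(x)\Delta(y)}=\sum_{\ell(\lambda)\leq\nu}\frac{s_\lambda(X)s_\lambda(y)}{(\nu)_\lambda}.
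\label{hciz}
\end{equation}
Let $d$ be the diagonal of $W$; its entries are exchangeable. For distinct $a_j$ and any continuous symmetric function $F$,
\begin{equation}
\langle F(c)\rangle_U=\big\langle\Delta(a+d)F(a+d)\big\rangle_U\big/\Delta(a).
\label{drw}
\end{equation}
This identity is known \cite{DRW,SS}, and we recall its proof. Take $F(c)=\psi_{{\rm diag}(c)}(y)$. The left side is $\psi_A(y)\psi_V(y)$ by invariance of $W$. Expanding the determinant in Eq.~(\ref{hciz}) and using exchangeability gives the same value for the right side. By the character expansion, Eq.~(\ref{drw}) then holds for every Schur polynomial. These span a dense set of continuous symmetric functions on compact sets.

{\it Step 2. Elimination of the unobserved levels.} Apply Eq.~(\ref{drw}) to $F(c)=\sum_J\prod_lg_l(c_{j_l})$. For a given $J$, let $a_J$ be the selected levels and $\bar a$ the remaining $N-m$. Let $d'$ be the diagonal of $W'$. By exchangeability the term $J$ equals
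\[
\Big\langle\prod_lg_l(z_l)\,\Delta(z,\bar a+d')\Big\rangle_U\Big/\Delta(a_J,\bar a),\qquad z=a_J+\xi .
\]
Multiply $U$ on the left by $1_m\oplus U'$, with $U'$ Haar distributed on ${\rm U}(N-m)$. This preserves the law of $U$, and it changes neither $\xi$ nor the spectrum of $W'$. The average over $U'$ turns $\Delta(z,\bar a+d')=e^{d'\cdot\partial_{\bar a}}\Delta(z,\bar a)$ into $\psi_{W'}(\partial_{\bar a})\Delta(z,\bar a)$.

Let $p_k$, $k\geq1$, be the power sums. The operator $p_k(\partial_z)+p_k(\partial_{\bar a})$ annihilates $\Delta(z,\bar a)$, because the result is an antisymmetric polynomial of lower degree. The substitution $p_k\to-p_k$ sends $s_\lambda$ to $(-1)^{|\lambda|}s_{\lambda'}$. Hence, for every $\lambda$,
\begin{equation}
s_\lambda(\partial_{\bar a})\Delta(z,\bar a)=(-1)^{|\lambda|}s_{\lambda'}(\partial_z)\Delta(z,\bar a).
\label{swap}
\end{equation}
(A transfer of derivatives of this kind is used in Ref.~\cite{SS} when the diagonal entries are independent.) Since $s_{\lambda'}(\partial_z)=0$ for $\lambda_1>m$, Eqs.~(\ref{hciz}) and (\ref{swap}) replace $\psi_{W'}(\partial_{\bar a})$ by $T_{W'}(\partial_z)$. So, for fixed $a$,
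\begin{equation}
\Big\langle\sum_J\prod_lg_l(c_{j_l})\Big\rangle_U=\sum_J\Big\langle\prod_lg_l(a_{j_l}+\xi_l)\Big[T_{W'}(\partial_z)\frac{\Delta(z,\bar a)}{\Delta(a_J,\bar a)}\Big]_{z=a_J+\xi}\Big\rangle_U .
\label{quench}
\end{equation}

{\it Step 3. Average over the unperturbed levels.} Equation (\ref{main}) follows from Eq.~(\ref{quench}) once we show that
\begin{equation}
\Big\langle\sum_{I,J}\prod_k\delta(x_k-a_{i_k})\prod_l\delta(t_l-a_{j_l})\,\frac{\Delta(z,\bar a)}{\Delta(a_J,\bar a)}\Big\rangle_a=D_N(x,t,z).
\label{avg}
\end{equation}
All integrals converge, since the denominator cancels against the density of $a$. For $r,r'\in\mathbb C^p$ with $p\leq N$, we have
\[
\frac{N!}{(N-p)!\,{\cal Z}}\int d^{N-p}e\;\Delta(r,e)\Delta(r',e)\prod_jw(e_j)=\det[K_N(r_i,r'_j)].
\]
To see this, write each $\Delta$ as a determinant of the $P_j$, expand in the first $p$ rows, and use orthonormality and the Cauchy--Binet formula. For $p>N$ the right side vanishes.

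Take $r=(x,z)$ and $r'=(x,t)$. The terms of Eq.~(\ref{avg}) with $I\cap J=\emptyset$ then give the determinant (\ref{D}) without its delta functions. Next consider the terms in which $i_k=j_l$ for exactly a given set of pairs $(k,l)$. They give $\prod\delta(x_k-t_l)$ times the same determinant, with the rows and columns of those $x_k$ deleted.

On the other hand, the coefficient of $\prod[-\delta(x_k-t_l)]$ in Eq.~(\ref{D}) is obtained by replacing each of these columns $t_l$ by the $k$th unit vector. Interchange the columns $x_k$ and $t_l$. This cancels the minus sign, restores the original column $t_l$ because $x_k=t_l$, and puts the unit vector on the diagonal. Expanding in it deletes the row and column $x_k$. The two expressions agree, which proves Eq.~(\ref{avg}).

{\it Step 4. Average over $U$.} For $g_l=e^{i\omega_lE}$, the operator acting on $D_N$ at $z=t$ in Eq.~(\ref{main}) is $\langle e^{y\cdot\xi}T_{W'}(u)\rangle_U$, with $y=i\omega+\partial_z$ and $u=\partial_z$. The rotation used in Step 2 gives $\langle e^{y\cdot\xi}\psi_{W'}(\bar y)\rangle_U=\psi_V(y,\bar y)$ for $\bar y\in\mathbb C^{N-m}$. Comparing the coefficients of $s_\mu(\bar y)$, we find
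\[
\langle e^{y\cdot\xi}T_{W'}(u)\rangle_U=\sum_{\ell(\mu)\leq N-m}\ \sum_\lambda C_\lambda\,s_{\lambda/\mu}(y)\,(-1)^{|\mu|}s_{\mu'}(u).
\]
Here $C_\lambda=s_\lambda(V)/(N)_\lambda$ for $\ell(\lambda)\leq N$, and $C_\lambda=0$ otherwise. The restriction on $\mu$ can be dropped. Indeed, for $\ell(\mu)>N-m$ we have $s_\mu(\partial_{\bar a})=0$, so $s_{\mu'}(\partial_z)D_N=0$ by Eqs.~(\ref{swap}) and (\ref{avg}). The unrestricted sum is
\[
S(y,u)=\sum_\lambda C_\lambda s_\lambda(y/u),
\]
where $s_\lambda(y/u)$ is the Schur function evaluated at $p_k=p_k(y)-p_k(u)$.

Let $(i_1,i_2,\dots|j_1,j_2,\dots)$ be the Frobenius coordinates of $\lambda$. For $\ell(\lambda)\leq N$ we have $(N)_\lambda=\prod_k(N+i_k)!/(N-j_k-1)!$. Giambelli's formula for $s_\lambda(V)$ therefore gives $C_\lambda=\det[C_{(i_k|j_l)}]$, and both sides vanish for $\ell(\lambda)>N$. For any coefficients with this property and $C_\emptyset=1$, the identity of Borodin, Olshanski and Strahov \cite{BOS} states that
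\[
S(y,u)\det\frac1{y_k-u_l}=\det\frac{S(y_k,u_l)}{y_k-u_l},
\]
where on the right $S$ is taken with $m=1$. For $m=1$ only the empty partition and the hooks contribute, and $s_{(i|j)}(y/u)=(y-u)y^i(-u)^j$. Thus $S=\Omega_V$, a determinant of the same type as the supersymmetric lifts of Ref.~\cite{Ahn}. This proves Eq.~(\ref{main2}) and completes Theorem 1.

{\it Step 5. The two--point function.} For $n=m=1$, the connected part of $D_N$ is
\[
w(x)K_N(z,x)\,[\delta(x-t)-K_N(x,t)w(t)].
\]
Only $\lambda=(1^q)$ occurs in Eq.~(\ref{T}), so
\[
T_{W'}(u)=\frac1{(N-1)!}\sum_{q=0}^{N-1}u^q\,\partial_z^{N-1-q}\det(z-W')\big|_{z=0}.
\]
This gives Eq.~(\ref{two}), with $\Gamma$ defined by the average in Eq.~(\ref{Gam}).

To compute that average, let $V={\rm diag}(b)$ and $\chi(z)=\det(z-V)$. The numbers $\varrho_k=|U_{1k}|^2$ are uniformly distributed on the simplex, and
\[
W_{11}=\sum_k\varrho_kb_k,\qquad \det(z-W')=\chi(z)\sum_k\frac{\varrho_k}{z-b_k}.
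\]
For a polynomial $F$, the Hermite--Genocchi formula for divided differences reads
\[
\langle F^{(N-1)}(W_{11})\rangle=(N-1)!\oint\frac{ds}{2\pi i}\frac{F(s)}{\chi(s)}.
\]
The contour encloses all the $b_k$, and we keep $z$ outside it. Differentiate in $b_k$, multiply by $\chi(z)/(z-b_k)$, and sum over $k$ using
\[
\sum_k\frac{\chi(z)}{\chi(s)(s-b_k)(z-b_k)}=-(\partial_s+\partial_z)\frac{\chi(z)}{\chi(s)(z-s)} .
\]
Integrating by parts and taking residues, we get
\[
\big\langle F^{(N)}(W_{11})\det(z-W')\big\rangle=(N-1)!\sum_k\big[F'(b_k)\ell_k(z)-F(b_k)\ell_k'(z)\big].
\]
This extends to all $F\in C^N$ by approximation. Taking $F(s)=(s-\xi)_+^{N-1}/(N-1)!$, as a distribution in $\xi$, gives Eq.~(\ref{Gam}). Finally, Eq.~(\ref{second}) is the case $n=0$, $m=1$ of Eq.~(\ref{avg}) for the second ensemble.

{\it Step 6. The kernel in the complex plane.} We show that (B) implies $K_N\to K$ locally uniformly on $\mathbb C^2$, and that for each $\eta>0$ and all large $N$,
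\begin{equation}
|K_N(z,z')|\leq C_\eta\,e^{\eta(|z|^2+|z'|^2)}.
\label{fock}
\end{equation}
The argument is the classical one for the Laguerre--P\'olya class \cite{Levin}.

Choose $x_1\neq x_2$ in ${\cal I}$ with $K(x_1,x_2)\neq0$. Let $q_N=K_N(\cdot,x_i)$ and $q=K(\cdot,x_i)$, for $i=1$ or $2$. By the Christoffel--Darboux formula, $q_N$ has only real zeros \cite{Szego}. Choose an interval $[x_0-\delta,x_0+\delta]\subset{\cal I}$ on which $q\neq0$, and denote the zeros of $q_N$ by $x_0+r_j$. For large $N$, the functions $\log|q_N|$ are concave and uniformly bounded on this interval. Their first derivatives at $x_0$, equal to $-\sum r_j^{-1}$, are therefore bounded. So are the sums $\sum r_j^{-2}$, since
\[
\delta^2\sum_jr_j^{-2}\leq-\log\frac{q_N(x_0+\delta)\,q_N(x_0-\delta)}{q_N(x_0)^2}.
\]
Applying the inequality
\begin{equation}
|1+u|\leq\exp\{{\rm Re}\,u+|u|^2/2\}
\label{elem}
\end{equation}
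to each factor of $q_N$ shows that the $q_N$ are locally bounded. By Vitali's theorem, $q_N\to q$ locally uniformly on $\mathbb C$.

It follows that $\sum r_j^{-2}\to-(\log q)''(x_0)$. Since $q$ has exponential type, Hadamard's factorization identifies this limit with the same sum over the zeros of $q$. By Hurwitz's theorem, there is then an $R$ such that $\sum_{|r_j|>R}r_j^{-2}<\eta$ for all large $N$. The zeros with $|r_j|\leq R$ are bounded in number and contribute a factor of polynomial growth. Applying Eq.~(\ref{elem}) to the others gives $|q_N(z)|\leq Ce^{\eta|z|^2}$.

The Christoffel--Darboux formula expresses $[z,z']\equiv(z-z')K_N(z,z')$ as a $2\times2$ determinant. Hence
\[
[z,z'][x_1,x_2]=[z,x_1][z',x_2]-[z,x_2][z',x_1].
\]
This transfers the convergence and the bound to $[z,z']$. The maximum principle removes the factor $z-z'$, and Eq.~(\ref{fock}) follows because $\eta$ is arbitrary.

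{\it Step 7. The operator $T_{W'}$.} Let $M$ bound $|\Tr B_N|$ and $(\Tr B_N^2)^{1/2}$, let $N\geq2m$, and put $B'=W'/N$. For every $U$ we have $\Tr B'^2\leq M^2$ and $|\Tr B'|\leq(m+1)M$. Apply Eq.~(\ref{elem}) to $\det(1+uB')$, and use Cauchy's estimate on $|u|=\sqrt q$. The elementary symmetric functions then obey $|e_q(B')|\leq C^qq^{-q/2}$.

Let $|\lambda|=k\geq1$. The formula $s_\lambda=\det[e_{\lambda'_i-i+j}]_{i,j\leq m}$ and the convexity of $q\log q$ give
\[
|s_\lambda(B')|\leq m!\,C^k(k/m)^{-k/2}.
\]
Multiplying column by column, we also have $(N-m)_\lambda\geq[(N-m)/e]^k$. The coefficients of $s_{\lambda'}(u)$ are nonnegative with sum at most $m^k$, and there are at most $2^k$ partitions of $k$. Consequently
\begin{equation}
\sum_{|\beta|=k}\big|\text{coefficient of }u^\beta\text{ in }T_{W'}\big|\leq(C_0/k)^{k/2},
\label{coef}
\end{equation}
where $C_0$ depends only on $m$ and $M$.

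Let $\Pi$ project on the first $m$ coordinates. The matrix $W/N$ differs from $0\oplus B'$ by at most $2\sqrt m\,\|W\Pi/N\|_{\rm HS}$ in trace norm, and $\langle\|W\Pi/N\|_{\rm HS}^2\rangle\leq mM^2/N$. Hence $\Tr B'^k\to\tau_k$ in probability. Also $N^{|\lambda|}/(N-m)_\lambda\to1$. By the dual Cauchy identity \cite{Mac}, each coefficient of $T_{W'}(u)$ therefore converges in probability to the corresponding coefficient of
\[
\exp\Big\{-\sum_k\tau_kp_k(u)/k\Big\}=\prod_{l=1}^m\Phi(u_l)^{-1}.
\]

{\it Step 8. The diagonal entries.} Let $Z$ be an $N\times m$ standard complex Gaussian matrix, and let $Z=QS$ be its Gram--Schmidt factorization. The frame $Q$ is Haar distributed and independent of the upper triangular matrix $S$. The entries of $S$ are independent, those above the diagonal are standard complex Gaussians, and $\langle S_{ll}^2\rangle=N-l+1$. We may take $\xi_l=N(Q^\dagger B_NQ)_{ll}$.

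The variables $\zeta_l=(Z^\dagger B_NZ)_{ll}$ are independent, and $\langle e^{u\zeta_l}\rangle=\det(1-uB_N)^{-1}\to\Phi(u)$ for small $u$. The matrix $Z^\dagger B_NZ$ has bounded second moments, and $S/\sqrt N\to1$ in probability. Hence $\xi_l-\zeta_l\to0$ in probability, and $\xi$ converges in law to $m$ independent variables with law $\Lambda$.

We also need exponential moments. We have
\[
\langle\zeta_l\,|\,Q\rangle=\frac{N-l+1}N\,\xi_l+\frac1N\sum_{k<l}\xi_k,
\]
which differs from $\xi_l$ by at most $2mM$, because $|\xi_k|\leq NM$. Let $\theta_1,\dots,\theta_m$ be bounded, with $\theta_l\gamma\leq1-\epsilon/2$ for all eigenvalues $\gamma$ of $B_N$. Jensen's inequality and the bound $-\log(1-x)\leq x+C_\epsilon x^2$, valid for $x\leq1-\epsilon/2$, give
\[
\big\langle e^{\sum\theta_l\xi_l}\big\rangle\leq C\prod_l\det(1-\theta_lB_N)^{-1}\leq C'.
\]
By (C), the variable $Y=\prod_l(e^{\theta_-\xi_l}+e^{\theta_+\xi_l})$ is thus bounded in $L^p$ for some $p>1$. In particular, it is uniformly integrable.

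{\it Step 9. Passage to the limit.} Let the test functions be supported in $[-R,R]$. Write the integral in Eq.~(\ref{main}), at fixed $U$, as $\sum_kI_{N,k}$, where $I_{N,k}$ comes from the part of $T_{W'}$ of degree $k$. Represent each derivative $\partial_z^\beta$, $|\beta|=k$, by Cauchy's formula on the torus $|z_l|=R+r$, with $r\geq1$. This costs a factor of at most $Ck^kr^{-k}$.

In each term of the expanded determinant, every $z_l$ and every $t_l$ occurs in exactly one entry. The variable $t_l$ is confined to $|t_l+\xi_l|\leq R$. On this interval the Cauchy--Schwarz inequality, the reproducing property of $K_N$, Eq.~(\ref{fock}) and (C) give
\[
\int dt\,|K_N(z,t)|\,w_N(t)\leq K_N(z,\bar z)^{1/2}\Big(\int dt\,w_N(t)\Big)^{1/2}\leq Ce^{\eta|z|^2}\big(e^{\theta_-\xi_l}+e^{\theta_+\xi_l}\big).
\]
An entry $\delta(x_i-t_l)$ contributes only if $|\xi_l|\leq2R$, so it obeys the same bound. With Eq.~(\ref{coef}) and the choice $r^2=k/(2m\eta)$, we obtain for $k\geq1$
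\[
|I_{N,k}|\leq C\,(C_0/k)^{k/2}k^kr^{-k}e^{2m\eta r^2}Y=C\,(2e^2mC_0\eta)^{k/2}\,Y .
\]
Since $C_0$ does not depend on $\eta$, we can fix $\eta$ so small that $r\geq1$ and $|I_{N,k}|\leq C2^{-k}Y$. For $k=0$ the same bound follows with $r=1$.

For fixed $\beta$, the integral with $\partial_z^\beta$ in place of $T_{W'}$ is a continuous function of $\xi$. By (A) and Step 6, it converges locally uniformly in $\xi$ to the same integral built from $K$ and $w_\infty$. The coefficients of $T_{W'}$ converge in probability to constants, $\xi$ converges in law, and the majorant $C2^{-k}Y$ is summable and uniformly integrable. We may therefore pass to the limit in Eq.~(\ref{main}), with $T_{W'}$ replaced by $\prod_l\Phi(\partial_{z_l})^{-1}$ and with independent $\xi_l$ of law $\Lambda$. Put $y_l=t_l+\xi_l$. Each operator $\Phi(\partial_{z_l})^{-1}$ acts on one row, and each average over $\xi_l$ acts on one column. This gives Eq.~(\ref{lim}).

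On a bounded interval, the same estimates bound each diagonal block of Eq.~(\ref{lim}) by an integrable function of the column variable. By Hadamard's inequality, the limiting $k$th factorial moments of the two level counts are at most $C^kk^{k/2}$. The moments therefore determine the joint law, and Theorem 2 is proved.

\medskip
To conclude, Eqs.~(\ref{main}) and (\ref{main2}) express all parametric correlations of a unitary invariant ensemble through its scalar kernel, for any perturbation and any matrix size. The two Gaussian integrations of Ref.~\cite{K} are special cases of two general objects: the diagonal entries of the rotated perturbation, and the complementary minor. In the thermodynamic limit these decouple and lead to the connection relation (\ref{lim}). The finite--$N$ solution holds throughout the spectrum, but our limit theorem has two restrictions. It does not reach the soft edge, where the slope $\kappa$ diverges. Nor does it cover eigenvalues of $V$ large enough to violate (C), for which the bulk formula of Ref.~\cite{SS} is not proved here. Both regimes call for a finer asymptotic analysis of Eq.~(\ref{main2}). Orthogonal and symplectic symmetry would require a substitute for Eq.~(\ref{drw}).

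\end{document}
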